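\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\sO{\mathcal O}\def\sR{\mathcal R}\def\sA{\mathcal A}\def\sM{\mathcal M}
\def\sC{\mathcal C}\def\sE{\mathcal E}\def\sI{\mathcal I}
\def\PP{\mathbb P}\def\Z{\mathbb Z}\def\F{\mathbb F}\def\C{\mathbb C}
\def\tC{\widetilde C}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cliff}{Cliff}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\title{The unirationality of $A_4$ and $A_5$ and the structure of the Prym map in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

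The main purpose of this paper is to show that the moduli spaces $A_4$ and $A_5$ of principally polarized abelian varieties (ppav's) are unirational in characteristic $2$. In fact they are separably unirational over $\F_2$; see Theorem \ref{main}. To do this we establish in characteristic $2$ the basic properties of the Prym map $R_g\to A_{g-1}$, where $R_g$ is the moduli space of connected \'etale double covers of curves of genus $g$. The map is dominant and separable for $g=5,6$, has degree $27$ for $g=6$ (Theorem \ref{degree}), is generically unramified for $g\ge7$ and is generically injective for $g\ge 9$ (Theorem \ref{torelli}). We also show that, over $\F_2$, the space $R_g$ is separably unirational for $5\le g\le9$ and that $R_6$ is rational (Theorems \ref{unirational} and \ref{rational}).

Over $\C$ most of this is classical. The dominance of the Prym map for $g\le6$ goes back to Wirtinger, and Beauville \cite{B} proved it in every characteristic except $2$. The degree $27$ is due to Donagi and Smith \cite{DS}, and generic injectivity for $g\ge7$ to Friedman and Smith \cite{FS} and Kanev \cite{K}. Clemens \cite{Cl} proved that $A_4$ is unirational. Donagi \cite{D}, Mori and Mukai \cite{MM} and Verra \cite{V} did the same for $R_6$, and so for $A_5$, and Loughran and Sankaran \cite{LS} showed that $A_4$ and $A_5$ are unirational over $\mathbb Q$. The complex varieties $R_5$ and $R_7$ are unirational \cite{ILS,FV1}, while for $R_8$ and $R_9$ the published result is uniruledness \cite{FV1,FV2}.

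These results do not pass to characteristic $2$ by specialization. Their proofs describe a cover by a line bundle $\eta$ of order $2$, and in characteristic $2$ an \'etale double cover is not given by a line bundle. Even the foundations of Prym varieties there are recent. They are due to Achter and Casalaina-Martin \cite{ACM} and, independently, Ciurca \cite{Ci}. As far as we know, it had not been decided whether the general ppav of dimension $4$ or $5$ in characteristic $2$ is a Prym variety.

Here is an outline of the argument. In characteristic $2$ a cover of $C$ is a class $a\in H^1(C,\sO_C)$ fixed by Frobenius. Suppose that $C$ has equation $f\in H^0(S,L)$ on a rational surface $S$. Then $a$ lies in the vector space $H^2(S,L^{-1})$, which does not depend on $f$. The usual formula for the Hasse--Witt operator of a hypersurface involves $f^{p-1}$, so for $p=2$ the condition on $a$ is
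$$f\cdot a^{[2]}=a .$$
For a general $f$ this has $2^g$ solutions $a$. But for fixed $a$ it is \emph{linear in $f$}. So, if we choose the class first and the curve second, we get a rational variety of covers. The Prym-canonical model is replaced by the projection of the canonical model from the point $a$. For $g=5,6$ we show that this projection lies on no quadric by placing $a$ on a secant line of a del Pezzo surface.

Throughout, $k$ is an algebraically closed field of characteristic $2$, and varieties are over $k$ unless another base is named. Script letters $\sM_g,\sR_g,\sA_g$ denote stacks over $\Z$, and $M_g,R_g,A_g$ are the coarse spaces of their fibres over $\F_2$.

\section{Artin--Schreier covers and the differential of the Prym map}

We begin with known facts. Let $\sR_g$ be the stack of connected \'etale double covers $\pi:\tC\to C$, where $C$ is smooth of genus $g\ge2$, and write $\sigma$ for the covering involution. \'Etale covers lift uniquely along nilpotent thickenings. So $\sR_g\to\sM_g$ is \'etale, and $\sR_g$ is smooth over $\Z$.

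Over $k$, the covers of $C$ correspond to the non-zero classes $a\in H^1(C,\sO_C)$ with $F(a)=a$, where $F$ is Frobenius. Here $a$ is the class of the extension
\begin{equation}\label{ext}
0\to\sO_C\to\pi_*\sO_{\tC}\xrightarrow{\ \Tr\ }\sO_C\to0 .
\end{equation}
Let $V=a^\perp\subset H^0(C,K_C)$ be the hyperplane that $a$ defines by Serre duality.

We use the following results.
\begin{enumerate}
\item[(a)] On the ordinary locus of $\sM_g\otimes k$ the monodromy group of $H^1(C,\Z/2)$ is $GL_g(\F_2)$ (Ekedahl \cite{E}). Hence $\sR_g\otimes k$ is irreducible.
\item[(b)] The stack $\sA_g$ is smooth over $\Z$ with geometrically irreducible fibres, and its cotangent bundle is $\Sym^2$ of the Hodge bundle. The geometric generic ppav in characteristic $2$ is ordinary. It has full symplectic $\ell$-adic monodromy for odd $\ell$, so its endomorphism ring is $\Z$. See \cite{FC}.
\item[(c)] The Brill--Noether theorem holds in every characteristic \cite{KL,CDPR}. In particular a general curve of genus $g\ge4$ has gonality $\lfloor (g+3)/2\rfloor$ and Clifford index $\lfloor(g-1)/2\rfloor$, and for $g=6$ its scheme $W^1_4$ is finite of length $5$.
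\item[(d)] Over any base, the Prym scheme is an abelian subscheme $i:P\hookrightarrow J=\Pic^0_{\tC}$ of relative dimension $g-1$, complementary to $\pi^*\Pic^0_C$. The principal polarization $\lambda$ of $J$ restricts to $2\xi$, where $\xi$ is principal (\cite{ACM}, Theorem A).
\end{enumerate}

So there is a Prym map $\sR_g\to\sA_{g-1}$ over $\Z$. Put $q=\xi^{-1}i^\vee\lambda:J\to P$. It is smooth and surjective, being dual to a closed embedding. Also
\begin{equation}\label{iq}
qi=2,\qquad iq=1-\sigma ,
\end{equation}
since these identities hold in characteristic zero and $\sR_g$ is flat over $\Z$.

\begin{proposition}\label{differential}
Suppose that $(C,a)$ is a $k$-point of $\sR_g$.
\begin{enumerate}
\item[(1)] $q^*$ identifies $H^0(P,\Omega^1_P)$ with $\pi^*V$.
\item[(2)] The codifferential of the Prym map at $(C,a)$ is the multiplication map
$\mu:\Sym^2V\to H^0(C,K_C^2)$.
\end{enumerate}
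\end{proposition}

\begin{proof}
On $1$-forms $i^*$ is surjective and $q^*$ is injective. So by \eqref{iq} the image of $q^*$ is $(1+\sigma)H^0(K_{\tC})=\pi^*\Tr H^0(K_{\tC})$. Tensoring \eqref{ext} with $K_C$ shows that $\Tr H^0(K_{\tC})=V$.

For (2), work on an \'etale chart $U$ of $\sR_g$ over $\Z$, and let $\sE$ be the Hodge bundle of $P$. If $\alpha,\beta$ are sections of $\sE$, then $q^*\alpha$ and $q^*\beta$ are anti-invariant, so their product descends to a quadratic differential on $C$. This defines $\mu:\Sym^2\sE\to\Omega^1_{U/\Z}$. The codifferential is $\kappa(\alpha\beta)=\langle\alpha,\nabla\beta\rangle_P$, where $\nabla$ is the Gauss--Manin connection. Since $U$ is flat over $\Z$, it is enough to check that $\kappa=\pm\mu$ over $\C$. There $\langle q^*x,q^*y\rangle_J=2\langle x,y\rangle_P$, because $q\lambda^{-1}q^\vee=qi\xi^{-1}=2\xi^{-1}$. So for $t\in H^1(C,T_C)$ the usual formula for Jacobians gives
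$$2\kappa(\alpha\beta)(t)=\langle q^*\alpha,\nabla_tq^*\beta\rangle_J
=\pm\langle\pi^*\mu(\alpha\beta),\pi^*t\rangle_{\tC}=\pm2\langle\mu(\alpha\beta),t\rangle_C .$$
Now cancel the $2$.
\end{proof}

\section{Frobenius-fixed classes on rational surfaces}\label{surfaces}

Let $S$ be a smooth projective rational surface and $L$ a line bundle on $S$. Put $W=H^0(S,K_S\otimes L)$, so that $W^\vee=H^2(S,L^{-1})$, and assume that $g=\dim W\ge2$. For $a\in W^\vee$ let $a^{[2]}\in H^2(S,L^{-2})$ be its pull-back under absolute Frobenius. This is additive in $a$. Frobenius is dual to the Cartier operator $\sC:H^0(K_S\otimes L^2)\to W$; that is,
\begin{equation}\label{cartier}
\langle\phi,a^{[2]}\rangle=\langle\sC\phi,a\rangle^2 .
\end{equation}

\begin{definition}
For $a\in W^\vee$, let $m_a:H^0(S,L)\to W^\vee$ be the linear map $f\mapsto f\cdot a^{[2]}$. Say that $a$ is \emph{regular} if $m_a$ is surjective.
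\end{definition}

\begin{lemma}\label{HW}
Let $C$ be the curve defined by $f\in H^0(S,L)$, $f\ne0$. The coboundary map identifies $H^1(C,\sO_C)$ with $W^\vee$, and then $F(a)=m_a(f)$.
\end{lemma}

\begin{proof}
Use $0\to L^{-1}\xrightarrow{f}\sO_S\to\sO_C\to0$ and $H^1(\sO_S)=H^2(\sO_S)=0$. Since $(fs)^2=f\cdot fs^2$, Frobenius acts on the left-hand term by $s\mapsto fs^2$.
\end{proof}

Now let $(S,L)$ vary in a smooth family over a smooth rational variety $B$, defined over a subfield of $k$, with $h^0(L)$ and $h^2(L^{-1})=g$ constant. Let $\mathbb H$ and $\mathbb W^\vee$ be the total spaces of the vector bundles on $B$ with fibres $H^0(L)$ and $W^\vee$. Define
$$T=\{(b,a,f)\in\mathbb W^\vee\times_B\mathbb H\ :\ a\text{ is regular and }m_a(f)=a\}.$$
At each point of $T$ both $a$ and $f$ are non-zero.

\begin{proposition}\label{criterion}
Suppose that some geometric fibre has a regular class.
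\begin{enumerate}
\item[(1)] $T$ is a rational variety and $T\to\mathbb H$ is \'etale.
\item[(2)] Suppose also that the general point of $\mathbb H$ defines a smooth connected curve, and that the Kodaira--Spencer map is surjective there. Then $T\dashrightarrow R_g$ is dominant and separable.
\end{enumerate}
\end{proposition}

\begin{proof}
The maps $m_a$ form a homomorphism of vector bundles over $\mathbb W^\vee$. The regular classes form a non-empty open subset, over which $T$ is a torsor under the vector bundle $\ker m$. So $T$ is rational. In local frames the equations of $T$ are $a_i=\sum_jh_{ij}(b,f)a_j^2$ for $1\le i\le g$. Their Jacobian matrix with respect to the $a_i$ is the identity, so $T\to\mathbb H$ is \'etale.

For (2), Lemma \ref{HW} gives a cover of the tautological curve, \'etale locally on a dense open subset of $T$. The resulting map to $\sR_g\otimes k$ is generically smooth, since $T\to\mathbb H$ and $\sR_g\to\sM_g$ are \'etale. Its target is irreducible by (a). Finally, a reduced separated Deligne--Mumford stack is generically \'etale over its coarse space.
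\end{proof}

\begin{lemma}\label{regular}
If some member of $|-K_S|$ has an ordinary node, then there is a regular class.
\end{lemma}

\begin{proof}
Let $s\in H^0(-K_S)$ define this member. Choose formal co-ordinates $u,v$ at the node such that $s$ is a unit times $\omega_0^{-1}$, where $\omega_0=du\wedge dv/uv$. Trivialize $L$ there and write sections of $K_S\otimes L^n$ as power series times $\omega_0$. Let $\nu$ be the monomial valuation on these series with $\nu(u)=1$ and $\nu(v)=\sqrt2$. Choose a basis $w_1,\dots,w_g$ of $W$ whose valuations $\nu_1,\dots,\nu_g$ are distinct.

The Cartier operator sends $cu^iv^j\omega_0$ to $\sqrt c\,u^{i/2}v^{j/2}\omega_0$ if $i$ and $j$ are even, and to $0$ otherwise. So $c_{ij}=\sC(sw_iw_j)\in W$ has valuation at least $(\nu_i+\nu_j)/2$, with equality if $i=j$. Therefore $c_{ij}$ is a linear combination of those $w_l$ with $\nu_l\ge(\nu_i+\nu_j)/2$, and $w_i$ occurs in $c_{ii}$.

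Consider the coefficient of $w_1\cdots w_g$ in $\det(c_{ij})\in\Sym^gW$. A contribution to it comes from two permutations $\tau,l$ with $\nu_{l(i)}\ge(\nu_i+\nu_{\tau(i)})/2$ for all $i$. Summing over $i$ shows that all of these are equalities. Summing their squares then gives $\sum(\nu_i-\nu_{\tau(i)})^2=0$, so that $\tau$ and $l$ are the identity. Hence the coefficient is non-zero.

Choose $a\in W^\vee$ at which $\det(c_{ij})$ does not vanish. By \eqref{cartier} we have $\langle w_j,m_a(sw_i)\rangle=\langle c_{ij},a\rangle^2$. This matrix is invertible, so $m_a$ is surjective.
\end{proof}

\section{Parametrizing $R_g$}

\subsection{Genus at most $9$}

We use classical nodal models. Let $\rho:S\to S_0$ be the blow-up at distinct points $p_1,\dots,p_\delta$, with exceptional curves $E_i$, and put $L=\rho^*L_0(-2\sum E_i)$. The data are in the table, whose last row is used in Lemma \ref{smooth}.
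$$\begin{array}{c|ccccc}
g&5&6&7&8&9\\\hline
S_0&\PP^2&\PP^2&\PP^2&\PP^1\times\PP^1&\PP^2\\
\deg L_0&6&6&7&(5,5)&8\\
\delta&5&4&8&8&12\\
\text{splitting}&3+3&3+3&3+4&(2,2)+(3,3)&4+4
\end{array}$$
Let $B\subset S_0^\delta$ be the open set where the points are distinct and $H^1(L)=H^1(K_S\otimes L)=0$. It is defined over $\F_2$. Both line bundles always have $H^2=0$, so $h^0(L)$ and $h^2(L^{-1})=g$ are constant on $B$.

\begin{lemma}\label{nodal}
Some fibre over $B$ has a regular class.
\end{lemma}

\begin{proof}
Take general points $p_i$ on an irreducible nodal anticanonical curve in $S_0$, and let $E\in|-K_S|$ be its strict transform. Then $L(-2E)$ is the pull-back of $\sO(\deg L_0-6)$ or of $\sO(1,1)$, so it has no $H^1$. In the order of the table, the degrees of $L(-E)$ on $E$ are $4,5,4,4,3$ and those of $L$ are $8,10,5,4,0$. In the last case $L|_E$ is non-trivial, since the points are general and $\Pic^0E=\mathbb G_m$. So none of these restrictions has $H^1$. It follows that $H^1(L(-E))=H^1(L)=0$, and Lemma \ref{regular} applies.
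\end{proof}

\begin{lemma}\label{smooth}
For some fibre over $B$, the system $|L|$ has a smooth connected member.
\end{lemma}

\begin{proof}
Take two smooth transversal curves in $S_0$ whose degrees are given in the last row of the table, and blow up $\delta$ of their common points. Let $C_1,C_2$ be the strict transforms, and put $N=C_1\cap C_2$. Then $N$ has $5$ points if $g=6$ and $4$ points otherwise.

We can arrange that $H^1(C_i,\sO_{C_i}(C_i))=0$ for $i=1,2$. This holds for reasons of degree, with two exceptions. For $g=8$ the normal bundle of the elliptic component has degree $0$; if it is trivial, exchange one of the $p_i$ for a point of $N$. For $g=9$ the normal bundles are $\sO_{C_i}(N)$, and it is enough that $N$ should not lie on a line.

The sequence
$$0\to\sO_S\to L\otimes\sI_N\to\sO_{C_1}(C_1)\oplus\sO_{C_2}(C_2)\to0$$
now gives $H^1(L\otimes\sI_N)=0$. So $H^1(L)=0$, and some section of $L$ vanishes at no point of $N$. The pencil that it spans with $C_1+C_2$ smooths every node, so its general member is smooth and connected. Finally $H^1(K_S\otimes L)=H^1(L^{-1})^\vee=0$, because $C_1+C_2$ is reduced and connected.
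\end{proof}

\begin{lemma}\label{KS}
The Kodaira--Spencer map is surjective at the general point of $\mathbb H$.
\end{lemma}

\begin{proof}
Let $C$ be the corresponding curve, $\phi=\rho|_C$ and $N_\phi=\phi^*T_{S_0}/T_C$. We have $\rho^*T_{S_0}/T_S=\bigoplus\sO_{E_i}(1)$, which gives
$$0\to N_{C/S}\to N_\phi\to\bigoplus\sO_{E_i\cap C}(1)\to0 .$$
Since $C.E_i=2$, the space of sections of the last term is $\bigoplus T_{p_i}S_0$, the tangent space to $B$. Also $H^0(L)$ maps onto $H^0(N_{C/S})$. So the tangent space to $\mathbb H$ maps onto $H^0(N_\phi)$, and it is enough to show that $H^1(C,\phi^*T_{S_0})=0$.

If $g=8$, then by duality and adjunction this says that no curve of bidegree $(1,3)$ or $(3,1)$ passes through $8$ general points, which is true.

If $S_0=\PP^2$, then by the Euler sequence, duality and adjunction it says that the forms of degree $\deg L_0-4$ vanishing at the $p_i$ have no linear syzygy. For $g=5,6,7$ these forms are spanned by one conic, two coprime conics and two coprime cubics, respectively, and there is nothing to prove. For $g=9$ we need $H^0(\sI_Z\otimes\Omega^1_{\PP^2}(5))=0$ for a general scheme $Z$ of length $12$. The Hilbert scheme is irreducible, so one example is enough. The scheme with homogeneous ideal $(x^4,x^2y^2,y^4)$ is such an example.
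\end{proof}

These three lemmas and Proposition \ref{criterion} prove the next result.

\begin{theorem}\label{unirational}
For $5\le g\le9$, the variety $R_g$ is separably unirational over $\F_2$.\qed
\end{theorem}

\subsection{Genus $6$}

Here we combine the construction with the description of $M_6$ by the quintic del Pezzo surface, which Shepherd-Barron \cite{SB} used to prove the rationality of $M_6$ over $\C$.

\begin{theorem}\label{rational}
$R_6$ is rational over $\F_2$.
\end{theorem}

\begin{proof}
Let $S$ be the blow-up of $\PP^2$ at the four standard points and let $L=K_S^{-2}$. The automorphism group $G$ of $S$ is $\mathfrak S_5$, acting over $\F_2$, and it permutes transitively the five contractions $S\to\PP^2$. Take $B$ to be a point. Since $PGL_3$ acts simply transitively on ordered quadruples in general position, the hypotheses of Proposition \ref{criterion} still hold.

We claim that every isomorphism $C\to C'$ between general members of $|L|$ extends to $S$. The five conic pencils of $S$ cut out five $g^1_4$'s on $C$. They are distinct, since any two of them map $C$ birationally to a curve of bidegree $(4,4)$. By (c) there are no others. So every $g^2_6$ on $C$ comes from a contraction $S\to\PP^2$. After composing with an element of $G$, the isomorphism is therefore induced by a projective equivalence of plane sextics. This permutes the four singular points, and so it lifts to $S$.

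The group $\mathbb G_m$ acts on $T$ by $(a,f)\mapsto(ta,t^{-1}f)$ without changing the cover. By the claim and Proposition \ref{criterion}, the map $(T/\mathbb G_m)/G\dashrightarrow R_6$ is generically injective, dominant and separable. So it is birational.

Let $\PP^5$ be the space of lines in $W^\vee$. The group $G$ acts on it linearly and faithfully. Over the regular locus, the spaces $\{f:m_a(f)\in ka\}$ form a $G$-linearized vector bundle of rank $16-5=11$, and $T/\mathbb G_m$ is open in its projectivization. By Galois descent for vector spaces (the ``no-name lemma''), $R_6$ is birational to $(\PP^5/G)\times\mathbb A^{10}$. Now let $G$ permute the co-ordinates of $\mathbb A^5$. Two more applications of the same lemma give birational equivalences
$$(\PP^5/G)\times\mathbb A^5\sim(\PP^5\times\mathbb A^5)/G\sim\PP^5\times(\mathbb A^5/G),$$
and $\mathbb A^5/G\cong\mathbb A^5$.
\end{proof}

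\section{Prym varieties of dimension $4$ and $5$}

In this section $g=5$ or $6$, the surface $S$ is the blow-up of $\PP^2$ at $10-g$ general points, and $L=K_S^{-2}$. So $W=H^0(-K_S)$ embeds $S$ in $\PP^{g-1}$. Choose a general pair of points of $S$, and let $x,y$ denote both these points and non-zero vectors over them in $W^\vee$. Put
$$a=x+y,\qquad V=a^\perp\subset W.$$
If $u,v$ are local co-ordinates at $x$, let $Z_x$ be the subscheme of length $4$ defined by $(u^2,v^2)$. Define $Z_y$ in the same way.

\begin{lemma}\label{secant}
\begin{enumerate}
\item[(1)] No non-zero element of $W$ vanishes to order $2$ at both $x$ and $y$.
\item[(2)] $H^0(S,L)\to H^0(Z_x\cup Z_y,L)$ is surjective.
\item[(3)] No non-zero element of $\Sym^2V$ vanishes on $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
A plane cubic that is singular at $x$ and $y$ consists of the line joining them and a conic through both. The line misses the blown-up points, and no conic contains $x$, $y$ and four of those points. This proves (1).

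For (2), consider the elements of $W$ that vanish to order $2$ at $y$. They form a space of dimension at least $2$, they do not all vanish at the general point $x$, and by (1) they are determined by their $1$-jets at $x$. So one of them is a unit at $x$, and another vanishes at $x$ with non-zero differential. On the other hand, the elements of $W$ that vanish at $y$ realize every $1$-jet at $x$, because the blow-up of $S$ at $y$ is a del Pezzo surface of degree at least $3$. Products of an element of the first kind with one of the second vanish to order $3$ at $y$, so they vanish on $Z_y$. On $Z_x$ they realize every $1$-jet. They also give $uv$, since in $k[u,v]/(u^2,v^2)$ the product of two independent linear forms is a non-zero multiple of $uv$. Now exchange $x$ and $y$.

For (3), suppose that $Q\in\Sym^2V$ vanishes on $S$. Regard $Q$ as a quadratic form on $W^\vee$, with polar form $b$. Then $b(a,\cdot)=0$, so $b(x,\cdot)=b(y,\cdot)$. This element of $W$ vanishes to order $2$ at $x$ and at $y$, so it is zero by (1). Since also $Q(x)=Q(y)=0$, the form $Q$ is a quadratic polynomial in the elements of $W$ that vanish at $x$ and $y$. These map $S$ dominantly to a cubic surface if $g=6$ and to $\PP^2$ if $g=5$. So $Q=0$.
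\end{proof}

\begin{proposition}\label{noquadric}
If $g=5$ or $6$, then $\mu$ is injective at the general point of $\sR_g\otimes k$.
\end{proposition}

\begin{proof}
Trivialize $K_S$ at $x$ by $du\wedge dv$, and trivialize $L$ so that the vector $x$ is the functional ``constant term'' on $W$. Write $f=\sum f_{ij}u^iv^j$ and $w=\sum w_{ij}u^iv^j$ for $f\in H^0(L)$ and $w\in W$. By \eqref{cartier}, $x^{[2]}$ extracts the coefficient of $uv$. Therefore
$$\langle w,m_x(f)\rangle=f_{00}w_{11}+f_{10}w_{01}+f_{01}w_{10}+f_{11}w_{00}.$$
The same holds at $y$, and $m_a=m_x+m_y$.

By Lemma \ref{secant}(2), the eight coefficients of $f$ that occur here can be prescribed arbitrarily. By Lemma \ref{secant}(1), the functionals $w_{00},w_{10},w_{01}$ at the two points span $W^\vee$. So $a$ is regular. Moreover, we can solve $m_a(f)=a$ with the two constant terms $f_{00}$ given in advance. Choose a solution with
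$$f(x)\ne0,\qquad f(y)=0 .$$

Suppose that $Q\in\Sym^2V$ restricts to $cf$ on $S$, where $c\in k$. Since $y=x+a$, we have $Q(x)=Q(y)$. This forces $c=0$, and then $Q=0$ by Lemma \ref{secant}(3). That is, $\Sym^2V\to H^0(L)/kf$ is injective at this point $(a,f)$ of $T$.

Injectivity is an open condition on $T$. By Proposition \ref{criterion}(1), applied with $B$ a point, $T$ is irreducible and dominates $H^0(L)$. Since $L$ is very ample, the condition therefore holds at some $(a,f)$ for which $f$ defines a smooth connected curve $C$. There $W=H^0(K_C)$ and $H^0(L)/kf=H^0(K_C^2)$, and the map is $\mu$.
\end{proof}

\begin{theorem}\label{main}
\begin{enumerate}
\item[(1)] For $g=5,6$ the Prym map $R_g\to A_{g-1}$ is dominant and separable. In particular, the general ppav of dimension $4$ or $5$ in characteristic $2$ is a Prym variety.
\item[(2)] $A_4$ and $A_5$ are separably unirational over $\F_2$.
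\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions \ref{differential} and \ref{noquadric}, the map of stacks is generically smooth, and its target is irreducible by (b). This gives (1). Part (2) then follows from Theorem \ref{unirational}.
\end{proof}

\section{The degree in genus $6$}

The morphism $\sR_6\to\sM_6$ has degree $2^{12}-1$ in characteristic zero but only $2^6-1$ in characteristic $2$. Nevertheless, the Prym map loses no sheets.

\begin{theorem}\label{degree}
In characteristic $2$ the Prym map $R_6\to A_5$ has degree $27$.
\end{theorem}

\begin{proof}
Let $\Lambda$ be the strictly henselian local ring of $\sA_5$ at the generic point of its fibre over $\F_2$. This is a discrete valuation ring. Put $X=\sR_6\times_{\sA_5}\Spec\Lambda$. For reasons of dimension, the points of $X$ lie over the generic points of the fibres of $\sR_6$ in characteristics $0$ and $2$. There the Prym map is \'etale, and it maps the automorphism group $\langle\sigma\rangle$ isomorphically to $\{\pm1\}$. So $X$ is a separated \'etale $\Lambda$-scheme of finite type. Its generic fibre has degree $27$, by \cite{DS}. It is therefore enough to show that every geometric point of the generic fibre specializes to the closed fibre.

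Such a point is a cover $(\tC,\sigma)$. After a finite extension of $\Lambda$, the curve $\tC$ has a stable model, to which $\sigma$ extends. Let $D$ be the geometric closed fibre and $D'$ its normalization. The Prym variety has good reduction $P_0$, the geometric generic ppav of dimension $5$ in characteristic $2$. By the N\'eron property $i$ and $q$ extend, so \eqref{iq} shows that $P_0$ is isogenous to $(1-\sigma)\Pic^0D'$. This is a product indexed by the $\sigma$-orbits of components of $D'$. Since $P_0$ is simple, exactly one factor $A$ is non-zero.

Note that $A$ cannot be defined over an algebraically closed field $k_0$ of transcendence degree less than $15$. Indeed, $A$ is ordinary, so each finite subgroup scheme of it is the product of an \'etale and a multiplicative one, and would be defined over $k_0$. Then $P_0$ and its polarization would be defined over $k_0$, which is false.

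So the orbit that gives $A$ cannot be a pair of components, for then $A$ would be the Jacobian of a curve of genus $5$, and these have $12$ moduli. Hence it is a single component $Y$, on which $\sigma$ acts non-trivially. Let $\gamma$ be the genus of $Y/\sigma$, and let $2r$ be the degree of the different of $Y\to Y/\sigma$. Then $5=\gamma-1+r$.

Near a branch point with different exponent $2r_j$ the cover is $z^2+z=h$, where $h$ is a combination of $t^{-1},t^{-3},\dots,t^{1-2r_j}$ and $t$ is a local parameter. The branch points and these coefficients make up $\sum(1+r_j)\le2r$ parameters. They determine the cover up to the finite group $H^1(Y/\sigma,\Z/2)$. So $A$ is defined over a field of transcendence degree at most $3\gamma-3+2r=15-r$ if $\gamma\ge2$, and at most $\gamma+2r\le12$ if $\gamma\le1$.

It follows that $r=0$ and $\gamma=6$. Then $Y$ has genus $11$, which is the arithmetic genus of the stable curve $D$. So $D=Y$ is smooth and $\sigma$ acts freely on it. This is the required specialization.
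\end{proof}

\section{Recovering a cover from its Prym variety}

Now suppose that $g\ge7$. Put $c=\lfloor(g-1)/2\rfloor$, and take $(C,a)$ to be general in $\sR_g\otimes k$. As in the variational proofs of Torelli theorems over $\C$, we recover $C$ from the quadrics in $\ker\mu$. We first show that $a$ lies on no small secant plane.

\begin{lemma}\label{separates}
If $D$ is an effective divisor of degree $d<c$, then $V\to H^0(K_C|_D)$ is surjective.
\end{lemma}

\begin{proof}
By (c), $H^0(K_C)\to H^0(K_C|_D)$ is surjective. So if the lemma fails, then $a$ is in the image of $H^0(\sO_D(D))$ and dies in $H^1(\sO_C(D))$. By \eqref{ext} there is then a function $z\in H^0(\tC,\pi^*\sO_C(D))$ with $\sigma z=z+1$. It is non-constant, of degree at most $2d$. After extracting square roots we can assume that it is separable.

The first order deformations of the triple $(\tC,\sigma,z)$ lie in $H^0(N_z)^\sigma$, where $N_z=z^*T_{\PP^1}/T_{\tC}$. This sheaf has length $4g-4+2\deg z$, and it descends to $C$. So such triples have at most $2g-2+2d<3g-3$ moduli, and $(C,a)$ is not general.
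\end{proof}

The next argument is that of Green and Lazarsfeld \cite{GL}. We repeat it to make clear that it works in characteristic $2$.

\begin{lemma}\label{lowrank}
Let $e$ be a non-zero linear form on $H^0(K_C^2)$. Suppose that the bilinear form $(\alpha,\beta)\mapsto e(\alpha\beta)$ on $H^0(K_C)$ has rank $r<c$. Then $e$ factors through $H^0(K_C^2|_D)$ for some effective divisor $D$ of degree at most $r$.
\end{lemma}

\begin{proof}
By duality $e$ is the class of an extension $0\to\sO_C\to\mathcal F\to K_C\to0$, with $h^0(\mathcal F)=g+1-r$. Any bundle $\mathcal F$ of rank $2$ has a line sub-bundle $M$ of degree at least $(\deg\mathcal F-g)/2$ (Nagata \cite{N}). Here this gives $\deg M\ge c$. So $M\to K_C$ is non-zero, and $M=K_C(-D)$ with $D$ effective. The extension splits over $M$, so $e$ vanishes on $H^0(K_C^2(-D))$.

Since $\mathcal F/M=\sO_C(D)$, we have
$$g+1-r\le h^0(M)+h^0(D)=g+1-\Cliff(D).$$
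Thus $\Cliff(M)=\Cliff(D)\le r<c$. If $h^0(M)\le1$, then $\Cliff(M)\ge\deg M\ge c$; so $h^0(M)\ge2$. As $C$ has Clifford index $c$, it follows that $h^0(D)=1$. Therefore $\deg D=\Cliff(D)\le r$.
\end{proof}

\begin{proposition}\label{quadrics}
\begin{enumerate}
\item[(1)] $\mu$ is surjective.
\item[(2)] If $g\ge9$, then $V$ embeds $C$ in $\PP^{g-2}$, and the image is the set of common zeros of $\ker\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $e$ be a non-zero linear form on $H^0(K_C^2)$ whose bilinear form has rank $r_0$ on $V$, and suppose that $r_0+2<c$. Its rank on $H^0(K_C)$ is at most $r_0+2$, so Lemma \ref{lowrank} gives a divisor $D$ of degree less than $c$. Take $D$ to be minimal. Then the bilinear form on $H^0(K_C|_D)$ is non-degenerate, so Lemma \ref{separates} gives $r_0=\deg D\ge1$.

Since $c\ge3$, this excludes $r_0=0$ and proves (1).

If $g\ge9$, then $c\ge4$. Lemma \ref{separates} shows that $V$ is very ample. By (1), a common zero $v\ne0$ of $\ker\mu$ in $V^\vee$ defines a form $e$ with $e(\alpha\beta)=v(\alpha)v(\beta)$ for $\alpha,\beta\in V$. Then $r_0=1$, so $D$ is a point, and $v$ is proportional to evaluation at that point.
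\end{proof}

\begin{theorem}\label{torelli}
In characteristic $2$ the Prym map $\sR_g\to\sA_{g-1}$ is generically unramified for $g\ge7$. For $g\ge9$ a general cover is determined up to isomorphism by its principally polarized Prym variety.
\end{theorem}

\begin{proof}
The first statement follows from Propositions \ref{differential} and \ref{quadrics}(1).

For the second, add level $3$ structures on the Prym varieties, so that the target becomes a smooth scheme. Let $Z$ be the closure of the image, with its reduced structure; it has pure dimension $3g-3$. Let $U$ be a dense open substack of the source on which Proposition \ref{quadrics} holds. Remove from $Z$ its singular locus and the closure of the image of the complement of $U$. Both have dimension less than $3g-3$, so the general cover maps to a point $P$ of what remains.

Every cover $(C,a)$ lying over $P$ is in $U$, so its tangent space maps isomorphically to $T_PZ$. Hence $\ker\mu\subset\Sym^2H^0(P,\Omega^1_P)$ is the conormal space to $Z$ at $P$, and does not depend on the cover. By Proposition \ref{quadrics}(2), this space determines $C$ together with the hyperplane $V\subset H^0(K_C)$. So it determines the line $ka\subset H^1(\sO_C)$, and $a$ is the only non-zero vector on this line that is fixed by $F$.
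\end{proof}

\begin{remark}
\begin{enumerate}
\item[(1)] We have not proved generic injectivity for $g=7$ and $g=8$, where it is known over $\C$. For $g=7$ the space $\ker\mu$ has dimension $3$, so it cannot cut out a curve in $\PP^5$.
\item[(2)] A regular class can exist only if $h^0(L)\ge g$. Equality holds for the octics used in genus $9$. The inequality fails for plane curves of degree $9$ with $18$ general nodes, which is why Theorem \ref{unirational} stops at $g=9$.
\end{enumerate}
\end{remark}

\begin{thebibliography}{CDPR}
\bibitem[ACM]{ACM} J. Achter and S. Casalaina-Martin, \emph{Putting the $p$ back in Prym}, arXiv:2312.13263.
\bibitem[B]{B} A. Beauville, \emph{Prym varieties and the Schottky problem}, Invent. Math. 41 (1977).
\bibitem[Ci]{Ci} T. Ciurca, \emph{Prym varieties and cubic threefolds over $\Z$}, arXiv:2409.15580.
\bibitem[Cl]{Cl} H. Clemens, \emph{Double solids}, Adv. Math. 47 (1983).
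\bibitem[CDPR]{CDPR} F. Cools, J. Draisma, S. Payne and E. Robeva, \emph{A tropical proof of the Brill--Noether theorem}, Adv. Math. 230 (2012).
\bibitem[D]{D} R. Donagi, \emph{The unirationality of $\sA_5$}, Ann. of Math. 119 (1984).
\bibitem[DS]{DS} R. Donagi and R. Smith, \emph{The structure of the Prym map}, Acta Math. 146 (1981).
\bibitem[E]{E} T. Ekedahl, \emph{The action of monodromy on torsion points of Jacobians}, in Arithmetic algebraic geometry (Texel, 1989), Birkh\"auser, 1991.
\bibitem[FC]{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.
\bibitem[FV1]{FV1} G. Farkas and A. Verra, \emph{Prym varieties and moduli of polarized Nikulin surfaces}, arXiv:1503.05967.
\bibitem[FV2]{FV2} G. Farkas and A. Verra, \emph{The uniruledness of the Prym moduli space of genus $9$}, arXiv:2310.09084.
\bibitem[FS]{FS} R. Friedman and R. Smith, \emph{The generic Torelli theorem for the Prym map}, Invent. Math. 67 (1982).
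\bibitem[GL]{GL} M. Green and R. Lazarsfeld, \emph{On the projective normality of complete linear series on an algebraic curve}, Invent. Math. 83 (1986).
\bibitem[ILS]{ILS} E. Izadi, M. Lo Giudice and G. K. Sankaran, \emph{The moduli space of \'etale double covers of genus $5$ curves is unirational}, Pacific J. Math. 239 (2009).
\bibitem[K]{K} V. Kanev, \emph{The global Torelli theorem for Prym varieties at a generic point}, Math. USSR-Izv. 20 (1983).
\bibitem[KL]{KL} S. Kleiman and D. Laksov, \emph{On the existence of special divisors}, Amer. J. Math. 94 (1972).
\bibitem[LS]{LS} D. Loughran and G. Sankaran, \emph{Rationality and arithmetic of the moduli of abelian varieties}, Moduli 2 (2025), e2.
\bibitem[MM]{MM} S. Mori and S. Mukai, \emph{The uniruledness of the moduli space of curves of genus $11$}, in Lecture Notes in Math. 1016, Springer, 1983.
\bibitem[N]{N} M. Nagata, \emph{On self-intersection number of a section on a ruled surface}, Nagoya Math. J. 37 (1970).
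\bibitem[SB]{SB} N. I. Shepherd-Barron, \emph{Invariant theory for $S_5$ and the rationality of $M_6$}, Compositio Math. 70 (1989).
\bibitem[V]{V} A. Verra, \emph{A short proof of the unirationality of $\sA_5$}, Indag. Math. 46 (1984).
\end{thebibliography}
\end{document}
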